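\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tel}{\mathrm{tel}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Ss}{\mathbf S}
\newcommand{\BB}{\mathbf B}
\newcommand{\pinv}{[\tfrac1p]}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title[Translations and group completion]{Translations and group completion of $p$-perfect $\mathbb E_\infty$-monoids}
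\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramzi and Yakerson proved that, once $p$ is inverted, the non-zero components of a locally monogenic $\mathbb E_\infty$-monoid are components of its group completion. We give a short direct proof, which needs neither their structure theorem for $p$-perfect monoids nor any form of the group completion theorem.

The structure theorem becomes a corollary. We also give a short proof of their description of $p$-perfection by the $+$-construction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Group completion can change an $\mathbb E_\infty$-monoid drastically: it turns the classifying spaces of the symmetric groups into the components of $\Omega^\infty\mathbb S$. Ramzi and Yakerson \cite{RY} found that it does much less after an integer $p\geq 2$ has been inverted.

A commutative monoid $M$ in spaces is \emph{$p$-perfect} if multiplication by $p$ is an equivalence $M\to M$, and $M\pinv$ denotes the initial $p$-perfect monoid under $M$. One calls $M$ \emph{locally monogenic} if, for all non-zero $x,y\in\pi_0M$, the element $y$ is a summand of a multiple of $x$. Our goal is a simple proof of their main result \cite[Theorem 2.7]{RY}, which is Theorem~\ref{thm:main} below.

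\begin{thmx}\label{A}
If $M$ is a locally monogenic commutative monoid, then the natural map
\[
M\pinv\longrightarrow N:=\pi_0(M)\pinv\times_{\pi_0(M)^\gp[\frac1p]}M^\gp\pinv
\]
is bijective on $\pi_0$ and is an equivalence on every component other than that of $0$.
\end{thmx}

The original proof has three inputs. The first is a structure theorem: $p$-perfect monoids are simple spaces with uniquely $p$-divisible homotopy groups. The second is Antieau's formula for the effect of $p$ on the homotopy groups of a simple monoid \cite[\S2.2]{Ant}. The third is a form of the group completion theorem for simple monoids \cite[Corollary 7]{Nik}, which rests on an analysis of cyclic permutations.

We use none of the three. A comparison of kernels and images shows that translations between large enough components of a $p$-perfect monoid are equivalences. The telescope $M\xrightarrow{+x}M\xrightarrow{+x}\cdots$ is therefore eventually constant on \emph{every} component. This makes it evident that $M$ acts invertibly on the colimit, which is the point where the group completion theorem is normally needed.

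The structure theorem \cite[Theorem 1.2]{RY} then follows, in the sharper form of Corollary~\ref{cor:simple}.

\begin{thmx}\label{B}
Every component of a $p$-perfect commutative monoid is an infinite loop space with uniquely $p$-divisible homotopy groups. In particular, it is a simple space.
\end{thmx}

Finally, write $\tel_p(M)=\colim(M\xrightarrow{p}M\xrightarrow{p}\cdots)$. In Theorem~\ref{thm:plus} we recover the remaining theorem of the introduction of \cite{RY}, namely \cite[Theorem 3.1]{RY}.

\begin{thmx}\label{C}
For every commutative monoid $M$, the canonical maps of commutative monoids $\tel_p(M)^+\to\tel_p(M^+)\to M\pinv$ are equivalences.
\end{thmx}

\subsection*{Linear overview}
Section~\ref{sec:trans} treats translations. Section~\ref{sec:gp} proves Theorem~\ref{A} and deduces Theorem~\ref{B}. Section~\ref{sec:plus} proves Theorem~\ref{C} and is not needed for the other two.

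\subsection*{Related work}
The plan of comparing $M$ with $M^\gp$ through a telescope, and the fact that translation by $(p-1)x$ is an equivalence on the component of $x$, are due to Ramzi and Yakerson \cite[Proposition 2.13]{RY}. Splitting a diagonal class into its coordinates, as in \eqref{eq:diag} below, goes back to Eckmann's work on spaces with means \cite{Eck} and is used in both \cite{Ant} and \cite{RY}. Lemma~\ref{lm:axes} belongs to that circle of ideas; see also \cite{EGH}.

Telescope models for group completion come from McDuff and Segal \cite{MS}. Conditions under which no $+$-construction is needed are given in \cite{Ram} and \cite{Nik}, and we recognize a telescope by its universal property as in \cite{Nik}. The use of the perfectness of alternating groups in Section~\ref{sec:plus} is borrowed from \cite{Nik,BEHKSY,RY}. Dubey and Ji \cite{DJ} give a different, homological proof of the consequence of Theorem~\ref{C} for the $K$-theory of commutative rings.

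\subsection*{Notation}
We write $\Ss$ for the $\infty$-category of spaces and $\CMon$ for the semiadditive $\infty$-category of commutative monoids in $\Ss$. The component of $x\in M$ is $M_x$, and equations between points are read in $\pi_0$. Homotopy groups are written multiplicatively, and $\gamma\cdot g$ is the action of $\gamma\in\pi_1$ on $g\in\pi_n$, which is conjugation if $n=1$. A pointed map and its effect on homotopy groups get the same name.

An \emph{$M$-space} is a functor $\BB M\to\Ss$, where $\BB M$ is the $\infty$-category with one object and endomorphisms $M$. We call it \emph{local} if every point of $M$ acts by an equivalence. About group completion we only use its construction: $\BB M^\gp$ is obtained from $\BB M$ by inverting all morphisms, and $(-)^\gp$ preserves finite products (see e.g.\ \cite[\S2.1]{Leh}). Thus $M^\gp$-spaces are the same as local $M$-spaces. By the Yoneda lemma, $M\to M^\gp$ is then the initial map from $M$ to a local $M$-space.

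\section{Translations in $p$-perfect monoids}\label{sec:trans}

\begin{defn}
A point $x$ of a commutative monoid $M$ is \emph{cofinal} if every element of $\pi_0M$ is a summand of a multiple of $x$.
\end{defn}

If $x$ is cofinal, then so is $x+a$ for every $a\in M$. The aim of this section is the following statement.

\begin{prop}\label{prop:trans}
Let $M$ be $p$-perfect and let $y\in M$ be cofinal. For every $a\in M$, the translation $+a\colon M_y\to M_{y+a}$ is an equivalence.
\end{prop}

It comes from a lemma that does not involve monoids.

\begin{lm}\label{lm:axes}
Let $X$ and $Y$ be connected spaces, $x\in X$ a point, and $\mu\colon X^q\to Y$ a map. Consider its restrictions to the diagonal and to the $i$-th axis,
\[
d(u)=\mu(u,\dots,u),\qquad t_i(u)=\mu(x,\dots,x,u,x,\dots,x).
\]
If $d$ is an equivalence and $t_1,\dots,t_q$ are freely homotopic, then $t_1$ is an equivalence.
\end{lm}

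\begin{proof}
Base $Y$ at $\mu(x,\dots,x)$ and fix $n\geq1$. Since $\pi_n(X^q)=\pi_n(X)^q$, we have
\begin{equation}\label{eq:diag}
d(g)=t_1(g)\cdots t_q(g)\qquad\text{for } g\in\pi_n(X).
\end{equation}
The free homotopies give elements $k_i\in\pi_1(Y)$ with $t_i(g)=k_i\cdot t_1(g)$ for all $g$. So $t_1(g)=1$ forces $d(g)=1$, and $t_1$ is injective on $\pi_n$.

Now write $k_i=d(\gamma_i)$ with $\gamma_i\in\pi_1(X)$. As $\mu$ respects the actions of fundamental groups,
\[
t_i(g)=\mu(\gamma_i,\dots,\gamma_i)\cdot\mu(g,1,\dots,1)=\mu(\gamma_i\cdot g,1,\dots,1)=t_1(\gamma_i\cdot g).
\]
By \eqref{eq:diag}, the image of $t_1$ contains that of $d$, so $t_1$ is surjective on $\pi_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
Choose a power $q$ of $p$ so large that $(q-1)y=a+b$ for some $b$. Lemma~\ref{lm:axes} applies to the addition $(M_y)^q\to M_{qy}$: the map $d$ is multiplication by $q$, and each $t_i$ is freely homotopic to translation by $(q-1)y$. Hence the composite
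\[
M_y\xrightarrow{+a}M_{y+a}\xrightarrow{+b}M_{qy}
\]
is an equivalence. On homotopy groups, $+a$ is therefore injective and $+b$ is surjective. We have proved injectivity for an arbitrary translation out of an arbitrary cofinal component, so it holds for $+b$ as well. Thus $+b$ is an equivalence, and so is $+a$.
\end{proof}

\section{Comparison with the group completion}\label{sec:gp}

We now prove the main theorem.

\begin{thm}\label{thm:main}
Let $M$ be a locally monogenic commutative monoid and let $N$ be as in Theorem~\ref{A}. Then $M\pinv\to N$ is bijective on $\pi_0$ and is an equivalence on every non-zero component.
\end{thm}

We first treat one component of a $p$-perfect monoid.

\begin{prop}\label{prop:component}
Let $M$ be $p$-perfect and let $x\in M$ be cofinal. Then $M_x\to(M^\gp)_x$ is an equivalence.
\end{prop}

\begin{proof}
Let $T$ be the colimit of the sequence of $M$-spaces $M\xrightarrow{+x}M\xrightarrow{+x}\cdots$, with structure maps $\iota_k\colon M\to T$ for $k\geq0$. If $y$ is cofinal, all the maps in $M_y\to M_{y+x}\to M_{y+2x}\to\cdots$ are equivalences by Proposition~\ref{prop:trans}. Homotopy groups commute with sequential colimits, so
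\begin{equation}\label{eq:stable}
\iota_k\colon M_y\to T_{\iota_k(y)}\quad\text{is an equivalence for all $k$ and all cofinal $y$.}
\end{equation}
Every component of $T$ occurs here, because $\iota_k(y)=\iota_{k+1}(y+x)$ for any $y$, and $y+x$ is cofinal.

It follows that $T$ is local. Indeed, $\iota_k$ is equivariant, so \eqref{eq:stable} identifies the action of $a\in M$ on $T_{\iota_k(y)}$ with the equivalence $+a\colon M_y\to M_{y+a}$. Moreover, $a$ acts bijectively on $\pi_0T$: this is the ordinary monoid $\pi_0M$ with $x$ inverted, which is a group since $x$ is cofinal.

For any local $M$-space $E$, restriction along $\iota_0$ is an equivalence
\[
\Map_M(T,E)\simeq\lim(\cdots\xrightarrow{x}E\xrightarrow{x}E)\xrightarrow{\ \simeq\ }E\simeq\Map_M(M,E).
\]
So $\iota_0$ is the initial map from $M$ to a local $M$-space, that is, it is the map $M\to M^\gp$. Now take $k=0$ and $y=x$ in \eqref{eq:stable}.
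\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $P=M\pinv$. Mapping into discrete $p$-perfect monoids shows that $\pi_0P$ is the ordinary localization $\pi_0(M)\pinv$. The same holds for any monoid, so $p$-perfection preserves grouplike monoids. Group completion preserves finite products, hence multiplication by $p$, hence $p$-perfect monoids. Consequently $P^\gp$ and $M^\gp\pinv$ are both the initial grouplike $p$-perfect monoid under $M$. The map $P\to N$ is thus the disjoint union, over $u\in\pi_0P$, of the maps
\[
P_u\to(P^\gp)_u .
\]
In particular it is bijective on $\pi_0$.

A non-zero $u$ has the form $x/p^k$ with $0\neq x\in\pi_0M$. Any element $y/p^l$ of $\pi_0P$ is a summand of $y$, hence of a multiple of $x=p^ku$. So $u$ is cofinal in $P$, and Proposition~\ref{prop:component} applies.
\end{proof}

Every point is cofinal in a suitable submonoid, and this gives the structure theorem.

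\begin{cor}\label{cor:simple}
Let $M$ be $p$-perfect and $x\in M$. Then $M_x$ is an infinite loop space, hence simple, and $\pi_n(M,x)$ is uniquely $p$-divisible for all $n\geq1$.
\end{cor}

\begin{proof}
Let $F\subset M$ be the submonoid formed by the components of all summands of multiples of $x$. It is $p$-perfect, because $y\in F$ if and only if $py\in F$, and $x$ is cofinal in $F$. By Proposition~\ref{prop:component},
\[
M_x=F_x\simeq(F^\gp)_x\simeq(F^\gp)_0,
\]
which is an infinite loop space. The equivalence $p\colon F^\gp\to F^\gp$ induces the $p$-th power map on $\pi_n(F^\gp,0)$, so this group is uniquely $p$-divisible.
\end{proof}

\begin{rmk}
Propositions~\ref{prop:trans} and~\ref{prop:component} use no higher coherence of the commutativity. They hold, with the same proofs and with $M^\gp=\Omega BM$, for any homotopy commutative $\mathbb E_1$-monoid whose $p$-th power map is an equivalence.
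\end{rmk}

\section{The $p$-telescope and the $+$-construction}\label{sec:plus}

A space is \emph{hypoabelian} if none of its fundamental groups has a non-trivial perfect subgroup. The $+$-construction is left adjoint to the inclusion of hypoabelian spaces into $\Ss$, and it preserves finite products \cite{BC,Hoy}. Hence $M\to M^+$ is the initial map from $M$ to a hypoabelian commutative monoid. The $p$-telescope is formed in $\CMon$, where sequential colimits are computed on underlying spaces.

\begin{thm}\label{thm:plus}
Let $M$ be a commutative monoid. Then $M\to\tel_p(M^+)$ is the $p$-perfection of $M$, and $\tel_p(M)\to\tel_p(M^+)$ is the $+$-construction of $\tel_p(M)$. In other words, the canonical maps $\tel_p(M)^+\to\tel_p(M^+)\to M\pinv$ are equivalences.
\end{thm}

The main step is the hypoabelian case, due to \cite[Proposition 1.13]{RY}. We prove it with free homotopy classes, which spares us from identifying the homotopies that define $p$ on the telescope.

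\begin{prop}\label{prop:hypo}
If $M$ is hypoabelian, then $T=\tel_p(M)$ is simple and $p$-perfect.
\end{prop}

\begin{proof}
Let $q=p^3\geq8$ and $x\in M$. Define $d$ and $t_i$ as in Lemma~\ref{lm:axes} for the addition $\mu\colon(M_x)^q\to M_{qx}$. Since $\mu$ factors through the homotopy orbits of $\Sigma_q$, the fixed point $(x,\dots,x)$ gives a homomorphism $\kappa\colon\Sigma_q\to\pi_1(M,qx)$ such that $t_{\sigma(i)}=\kappa(\sigma)\cdot t_i$ on homotopy groups. The alternating group $A_q$ is perfect, so $\kappa$ kills it. It is also transitive, so all the $t_i$ agree on homotopy groups. By \eqref{eq:diag}, the image of $d$ lies in the image of $t_1=t_2$. But for $\gamma\in\pi_1(M,x)$ and $g\in\pi_n(M,x)$ we have
\[
t_1(\gamma)\cdot t_2(g)=\mu\bigl((\gamma,1,\dots,1)\cdot(1,g,1,\dots,1)\bigr)=t_2(g),
\]
so $d(\gamma)$ acts trivially on $d(g)$. Any two homotopy classes of $T$ at the same base point come from a common stage of the telescope, and $d$ is the composite of the next three transition maps. Hence $T$ is simple.

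For $n\geq1$, the set of free homotopy classes $[S^n,T]$ is therefore $\coprod_{y\in\pi_0T}\pi_n(T,y)$. As an ordinary commutative monoid, it is the colimit of $[S^n,M]$ along multiplication by $p$, so $p$ acts bijectively on it. The same goes for $\pi_0T$. Thus $p\colon T\to T$ is bijective on $\pi_0$ and on all homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
By Proposition~\ref{prop:hypo}, $\tel_p(M^+)$ is $p$-perfect and hypoabelian. For any hypoabelian commutative monoid $Q$ we have
\[
\Map_\CMon(\tel_p(M^+),Q)\simeq\lim\Map_\CMon(M^+,Q)\simeq\lim\Map_\CMon(M,Q)\simeq\Map_\CMon(\tel_p(M),Q),
\]
which gives the claim about the $+$-construction. If $Q$ is $p$-perfect, it is hypoabelian by Corollary~\ref{cor:simple}, so this computation applies. By semiadditivity, precomposition with $p$ on $\Map_\CMon(M,Q)$ agrees with postcomposition with $p$, which is an equivalence. The limit is then $\Map_\CMon(M,Q)$, which gives the claim about $p$-perfection.
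\end{proof}

\begin{thebibliography}{BEH+19}

\bibitem[Ant23]{Ant}
B.~Antieau, \emph{Spherical Witt vectors and integral models for spaces}, arXiv:2308.07288.

\bibitem[BEH+19]{BEHKSY}
T.~Bachmann, E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{On the infinite loop spaces of algebraic cobordism and the motivic sphere}, arXiv:1911.02262.

\bibitem[BC99]{BC}
A.~J.~Berrick and C.~Casacuberta, \emph{A universal space for plus-constructions}, Topology \textbf{38} (1999), 467--477.

\bibitem[DJ26]{DJ}
A.~S.~Dubey and M.~Ji, \emph{Tensor product $K$-theory is rational algebraic $K$-theory}, arXiv:2606.11412.

\bibitem[Eck54]{Eck}
B.~Eckmann, \emph{R\"aume mit Mittelbildungen}, Comment. Math. Helv. \textbf{28} (1954), 329--340.

\bibitem[EGH62]{EGH}
B.~Eckmann, T.~Ganea and P.~J.~Hilton, \emph{Generalized means}, in: Studies in Mathematical Analysis and Related Topics, Stanford University Press, 1962.

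\bibitem[Hoy19]{Hoy}
M.~Hoyois, \emph{On Quillen's plus construction}, note, 2019.

\bibitem[Leh24]{Leh}
G.~Lehner, \emph{Group completion via the action $\infty$-category}, arXiv:2405.12118.

\bibitem[MS76]{MS}
D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. \textbf{31} (1976), 279--284.

\bibitem[Nik17]{Nik}
T.~Nikolaus, \emph{The group completion theorem via localizations of ring spectra}, note, 2017.

\bibitem[Ram07]{Ram}
D.~A.~Ramras, \emph{Excision for deformation $K$-theory of free products}, arXiv:math/0703463.

\bibitem[RY26]{RY}
M.~Ramzi and M.~Yakerson, \emph{$p$-perfection and group completion of $\mathbb E_\infty$-monoids}, Doc. Math. (2026), doi:10.4171/DM/1086. Numbering refers to arXiv:2505.06979.

\end{thebibliography}

\end{document}
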